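\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\KOMAoptions{abstract=true}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rs}{_{r,s}}
\newcommand{\rps}{_{r+1,s}}
\newcommand{\rsp}{_{r,s+1}}
\newcommand{\rms}{_{r-1,s}}
\newcommand{\rsm}{_{r,s-1}}
\newcommand{\cb}{\bar c}
\newcommand{\czw}{\bar c^{z,w}}
\newcommand{\cuv}{\bar c^{u,v}}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Xm}{X^+_{\rho,\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{A Short Proof of the Long Time Behaviour of the Two-Component Becker--D\"oring System}
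\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the two-component Becker--D\"oring system, clusters made of two kinds of monomers gain or lose one monomer at a time. Scholten recently showed that, under detailed balance, every initial state admits a solution whose entropy relative to an equilibrium selected by the two masses tends to zero. He also identified the composition of the mass lost in the limit. His argument rests on a two-dimensional logarithmic Sobolev inequality and an inductive construction of auxiliary reference states. We give an elementary, self-contained proof that uses neither. By the Cauchy--Schwarz inequality, the mass-weighted imbalance between coagulation and fragmentation vanishes along a sequence of times. At these times, Euler's relation for the bulk free energy and the inequality $\ln X\le X-1$ bound the entropy of the large clusters by a telescoping sum. The proof also weakens the assumptions on the coefficients.
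\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{One-Component System}

The model of Becker and D\"oring \cite{BD} describes nucleation as the exchange of single monomers between clusters. In its mass conserving form, the concentrations $c_i$ of clusters of size $i$ satisfy
\[
 \ddt c_i=J_{i-1}-J_i\quad(i\ge2),\qquad J_i=a_ic_1c_i-b_{i+1}c_{i+1},\qquad \sum_{i\ge1}ic_i=\rho .
\]
The equilibria are $z^iQ_i$, where $Q_1=1$ and $b_{i+1}Q_{i+1}=a_iQ_i$. For typical coefficients their masses fill a bounded interval $[0,\rho_s]$. Ball, Carr and Penrose \cite{BCP} proved that solutions converge componentwise to the equilibrium of mass $\min(\rho,\rho_s)$, so that any excess escapes to infinitely large clusters. Their hypotheses were relaxed in \cite{BC,Sl}. Subcritical rates of convergence were obtained by entropy methods in \cite{JN,CEL}, and \cite{HY} is a survey.

The classical proof combines a weak* continuous entropy with a maximum principle. As explained in \cite{S}, these tools do not carry over to two components.

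\subsection{Two-Component System}

A cluster now consists of $r$ monomers of Type I and $s$ monomers of Type II, with $(r,s)\in\Omega:=\mathbb N_0^2\setminus\{(0,0)\}$. Throughout the paper we abbreviate
\[
 n:=r+s,\qquad x:=c_{1,0},\qquad y:=c_{0,1}.
\]
Given positive rates, the fluxes from $(r,s)$ to $(r+1,s)$ and to $(r,s+1)$ are
\[
 J\rs:=a\rs\,x\,c\rs-b\rps c\rps,\qquad \dot J\rs:=\dot a\rs\,y\,c\rs-\dot b\rsp c\rsp .
\]
The dot marks Type II and is not a derivative. Fluxes with an index outside $\Omega$ are zero. The system is
\begin{equation}\label{eq:BD}
\begin{aligned}
 \ddt c\rs&=J\rms-J\rs+\dot J\rsm-\dot J\rs\qquad(r+s\ge2),\\
 \ddt c_{1,0}&=-J_{1,0}-\dot J_{1,0}-\sum_\Omega J\rs,\qquad
 \ddt c_{0,1}=-J_{0,1}-\dot J_{0,1}-\sum_\Omega\dot J\rs .
\end{aligned}
\end{equation}
We always assume \emph{detailed balance}: for some $Q\rs>0$ with $Q_{1,0}=Q_{0,1}=1$,
\begin{equation}\label{eq:DB}
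 b\rps Q\rps=a\rs Q\rs,\qquad \dot b\rsp Q\rsp=\dot a\rs Q\rs .
\end{equation}

\subsection{Basic Properties}

Put $\|c\|:=\sum_\Omega n|c\rs|$ and let $X^+$ be the set of nonnegative sequences of finite norm. The two masses are $\rho(c):=\sum_\Omega rc\rs$ and $\sigma(c):=\sum_\Omega sc\rs$. For $\rho,\sigma>0$ we write
\[
 \Xm:=\{c\in X^+:\rho(c)=\rho,\ \sigma(c)=\sigma\},\qquad m:=\rho+\sigma .
\]
The entropy and its dissipation are
\[
 V(c):=\sum_\Omega c\rs\Big(\ln\frac{c\rs}{Q\rs}-1\Big),\qquad
 D(c):=\sum_\Omega\Big(J\rs\ln\frac{a\rs xc\rs}{b\rps c\rps}+\dot J\rs\ln\frac{\dot a\rs yc\rs}{\dot b\rsp c\rsp}\Big).
\]
Each term of $D$ has the form $(A-B)\ln(A/B)\ge0$. It is read as $0$ if $A=B=0$, and as $+\infty$ if exactly one of $A,B$ vanishes.

\begin{definition}[Dissipative solutions]
A \emph{solution} is a bounded map $c\colon[0,\infty)\to X^+$ with continuous components that satisfies \eqref{eq:BD} integrated in time. It is \emph{dissipative} if $\rho(c(t))$ and $\sigma(c(t))$ are constant and
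\begin{equation}\label{eq:EI}
 V(c(t_2))+\int_{t_1}^{t_2}D(c(t))\dd t\le V(c(t_1))\qquad\text{for all }0\le t_1<t_2 .
\end{equation}
\end{definition}

All rates below are $O(n)$, so the series in \eqref{eq:BD} converge absolutely and are bounded in time.

\begin{proposition}[Cauchy problem]\label{prop:exist}
Suppose that the four rates and $|\ln Q\rs|$ are $O(n)$. Then $V$ is bounded on bounded subsets of $X^+$, and every $c^0\in\Xm$ is the initial value of a dissipative solution.
\end{proposition}

This is known \cite[Theorems 2.8, 2.9 and 2.19]{S0}. The standard proof is included in the appendix.

The equilibria of finite mass are $\czw\rs:=z^rw^sQ\rs$, with $(z,w)$ in the region of existence $\Ex:=\{(z,w)\in[0,\infty)^2:\|\czw\|<\infty\}$. Let $\Psi(X):=X\ln X-X+1\ge0$. For $(z,w)\in\Ex$ with $z,w>0$, the relative entropy is
\begin{equation}\label{eq:H}
 H[c|\czw]:=\sum_\Omega\czw\rs\,\Psi\Big(\frac{c\rs}{\czw\rs}\Big)=V(c)-\rho(c)\ln z-\sigma(c)\ln w+\sum_\Omega\czw\rs .
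\end{equation}
It is nonincreasing along dissipative solutions. Following \cite{S0}, we say that such a pair $(z,w)$ is \emph{selected} by $\rho,\sigma$ if
\begin{equation}\label{eq:select}
 \big(\rho-\rho(\czw)\big)\ln\frac zu+\big(\sigma-\sigma(\czw)\big)\ln\frac wv\ge0\qquad\text{for all }(u,v)\in\Ex\text{ with }u,v>0 .
\end{equation}
Existence and uniqueness of the selected pair will come out of our proof.

\subsection{Coefficients}

We make one assumption on the kinetics and three on the free energy.
\begin{enumerate}
\item[(A1)] (Kinetics) There are $\alpha\in[0,1]$ and $\kappa\ge1$ with $\kappa^{-1}n^\alpha\le a\rs,\dot a\rs\le\kappa n^\alpha$ on $\Omega$.
\item[(A2)] (Bulk free energy) There is $\Phi\in C^2((0,1))\cap C^0([0,1])$ such that $(1-\xi)\Phi'(\xi)$ has a finite limit at $1$, $\xi\Phi'(\xi)$ has a finite limit at $0$, and
\[
 \frac{Q\rps}{Q\rs}=\varphi\Big(\frac{r+1}{n+1}\Big)f\rs,\qquad \frac{Q\rsp}{Q\rs}=\psi\Big(\frac r{n+1}\Big)g\rs .
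\]
Here $\varphi(\xi):=e^{\Phi(\xi)+(1-\xi)\Phi'(\xi)}$, $\psi(\xi):=e^{\Phi(\xi)-\xi\Phi'(\xi)}$, and $f\rs,g\rs\to1$ as $r+s\to\infty$.
\item[(A3)] (Concavity) $\Phi$ is concave.
\item[(A4)] (Boundary) $\xi\varphi(\xi)$ has a finite limit at $0$, and $(1-\xi)\psi(\xi)$ has a finite limit at $1$.
\end{enumerate}
The main theorem of \cite{S} assumes all of this and two further conditions: the strong concavity $\xi\Phi'',(1-\xi)\Phi''\le-\gamma<0$, and a bound on the $(n+1)$-th powers of quotients of neighbouring values of $f$ and of $g$. We need neither. For example, we may take
\[
 Q\rs=\lambda^r\mu^s\binom nr^{\vartheta}e^{-(v_1r+v_2s)^{2/3}}\qquad(n\ge2)
\]
with $\lambda,\mu,v_1,v_2>0$ and any $\vartheta\in[0,1]$, including $\vartheta=0$ with $v_1\ne v_2$.

\subsection{Main Theorem}

The binding energy of an equilibrium is $G_{z,w}(\xi):=\xi\ln z+(1-\xi)\ln w+\Phi(\xi)$. The following statement contains \cite[Theorem 1.9]{S}.

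\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{eq:DB} and \textup{(A1)--(A4)}, and let $\rho,\sigma>0$. Exactly one pair $(z,w)$ is selected by $\rho,\sigma$. Every initial datum in $\Xm$ admits a dissipative solution, and every dissipative solution in $\Xm$ satisfies
\[
 H[c(t)|\czw]\to0\qquad\text{as }t\to\infty .
\]
Moreover,
\[
 \text{either}\quad\rho(\czw)=\rho\ \text{ and }\ \sigma(\czw)=\sigma,\qquad\text{or}\quad
 G_{z,w}\Big(\frac{\rho-\rho(\czw)}{\rho+\sigma-\rho(\czw)-\sigma(\czw)}\Big)=0 .
\]
\end{theorem}

We outline the proof. Since $H$ is monotone in time, one good sequence of times is enough. In Lemma~\ref{lem:time} we find times at which the imbalance $I$, a mass-weighted $\ell^1$ norm of the fluxes divided by the coagulation rates, tends to zero. Along a subsequence the solution converges componentwise to an equilibrium, which is positive by Lemma~\ref{lem:mon}. It remains to show that the large clusters carry no relative entropy, that is, to bound $\sum c\rs\ln\big(1/(x^ry^sQ\rs)\big)$ over large sizes.

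Euler's relation for the homogeneous function $n\Phi(r/n)$ expresses $\ln Q\rs$, up to $o(n)$, through the quotients of $Q$ on the two edges entering $(r,s)$. So the entropy of a large cluster can be estimated from these two edges alone, with no need for paths back to the monomers. After an application of $\ln X\le X-1$, the resulting sum telescopes up to an error controlled by $I$. This is Lemma~\ref{lem:large}, and it holds whether the monomer densities are subcritical or supercritical. Section~\ref{sec:main} combines the three lemmas and obtains the composition of the lost mass from Jensen's inequality.

The closest earlier work is \cite{S}, which contains the only other proof known to us. We take from it the idea of following the solution for a time $N^{1-\alpha}$, during which little mass can pass beyond size $N$. Lemma~\ref{lem:time} adapts \cite[Lemma 2.1]{S} and its use there. Lemma~\ref{lem:mon} is a version of the estimates for small monomer densities in \cite[Theorem 2.2]{S} and \cite{CEL}. Comparing $c$ with the quasi steady state $x^ry^sQ\rs$ goes back to Jabin and Niethammer \cite{JN}, and bounding fluxes by the dissipation is a standard device, see for instance \cite{N}. What is new is the use of $I$ together with Lemma~\ref{lem:large}. They replace the logarithmic Sobolev inequality, the random spanning trees, the supercritical cut-off construction and Laplace's method in \cite{S}, as well as the analysis of minimising sequences imported from \cite{S0}. We do not recover the functional inequality of \cite{S} itself, and we obtain no rate of convergence.

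\subsection{List of Symbols}

\begin{center}
\begin{tabular}{l|l|l}
Symbol & Meaning & Defined in\\\hline
$n,\ x,\ y$ & $r+s,\ c_{1,0},\ c_{0,1}$ & Section 1.2\\
$m$ & total mass $\rho+\sigma$ & Section 1.3\\
$V,\ D,\ H$ & entropy, dissipation, relative entropy & Section 1.3\\
$p\rs,\ q\rs$ & quotients of $Q$ on the edges entering $(r,s)$ & Section \ref{sec:est}\\
$S_n$ & concentration of clusters of size $n$ & Section \ref{sec:est}\\
$I$ & imbalance & \eqref{eq:I}
\end{tabular}
\end{center}

\section{Dissipation Estimates}\label{sec:est}

For $n\ge2$ set
\[
 p\rs:=\frac{Q\rs}{Q\rms}\quad(r\ge1),\qquad q\rs:=\frac{Q\rs}{Q\rsm}\quad(s\ge1).
\]
Terms that would involve $p_{0,s}$ or $q_{r,0}$ are omitted from all formulas. In this section we assume (A1) and the following two conditions, which are derived from (A2)--(A4) in Proposition~\ref{prop:Phi}.
\begin{enumerate}
\item[(Q1)] There is $\Lambda\ge1$ with $\Lambda^{-1}\le p\rs\le\Lambda n/r$ and $\Lambda^{-1}\le q\rs\le\Lambda n/s$.
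\item[(Q2)] There are numbers $0\le\eps_M\to0$ with $\ln Q\rs\ge r\ln p\rs+s\ln q\rs-\eps_Mn$ whenever $n>M\ge1$.
\end{enumerate}
By \eqref{eq:DB} and (Q1) we have $b\rps,\dot b\rsp\le\Lambda\kappa n^\alpha$. Repeatedly lowering the larger of $r,s$ by one gives $\Lambda^{-n}\le Q\rs\le(2\Lambda)^n$. Hence Proposition~\ref{prop:exist} applies.

We write $S_n=S_n(c):=\sum_{r+s=n}c\rs$ and define the \emph{imbalance}
\begin{equation}\label{eq:I}
 I(c):=\sum_{r+s\ge2}n\Big(\Big|xc\rms-\frac{c\rs}{p\rs}\Big|+\Big|yc\rsm-\frac{c\rs}{q\rs}\Big|\Big)
 =\sum_\Omega(n+1)\Big(\frac{|J\rs|}{a\rs}+\frac{|\dot J\rs|}{\dot a\rs}\Big).
\end{equation}

\subsection{Timescale and Small Monomer Densities}

\begin{lemma}[Timescale]\label{lem:time}
Every dissipative solution in $\Xm$ satisfies $\liminf_{t\to\infty}I(c(t))=0$.
\end{lemma}

\begin{proof}
The letter $K$ denotes constants that depend only on $\kappa,\Lambda$ and $m$. Put
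\[
 \beta:=\frac{1-\alpha}2,\qquad j_n:=\sum_{r+s=n}\big(|J\rs|+|\dot J\rs|\big),\qquad R_N:=\sum_{n>N}(n-N)S_n .
\]
Each flux is a difference $A-B$ of a coagulation term and a fragmentation term. Let $\nu_n$ be the sum of $A+B$ over the fluxes in $j_n$. Then $j_n\le\nu_n$, and the bounds on the rates give
\begin{equation}\label{eq:nu}
 n^{2\beta}\nu_n\le\kappa n\big((x+y)S_n+2\Lambda S_{n+1}\big)\le K\big(nS_n+(n+1)S_{n+1}\big).
\end{equation}
Since $(A-B)^2\le(A+B)(A-B)\ln(A/B)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
 \sum_{n\ge1}n^\beta j_n\le\Big(\sum_{n\ge1}n^{2\beta}\nu_n\Big)^{1/2}\sqrt D\le K\sqrt D .
\end{equation}
By (A1) we have $I\le K\sum_nn^{2\beta}j_n$. Let $N\ge1$ be an integer. For $n<2N$ we use \eqref{eq:CS}, and for $n\ge2N$ we use \eqref{eq:nu} and $n\le2(n-N)$. This gives
\begin{equation}\label{eq:Ibound}
 I\le K\big(N^\beta\sqrt D+R_N\big).
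\end{equation}

Next let $W_n:=\sum_{r+s=n}(J\rs+\dot J\rs)$. By \eqref{eq:nu}, $\sum_n|W_n|\le K$. The equations \eqref{eq:BD} give $\ddt S_k=W_{k-1}-W_k$ for $k\ge2$, so the increment of $\sum_{k>n}S_k$ over a time interval is the integral of $W_n$. We sum this over $n\ge N$ and apply \eqref{eq:CS} again:
\begin{equation}\label{eq:R}
 R_N(t)-R_N(T)=\int_T^t\sum_{n\ge N}W_n\dd\tau\le KN^{-\beta}\int_T^t\sqrt D\dd\tau\qquad(t\ge T).
\end{equation}

Because $V$ is bounded on $\Xm$, \eqref{eq:EI} shows that $\delta(T):=(\int_T^\infty D\dd\tau)^{1/2}$ is finite and tends to $0$ as $T\to\infty$. The interval $[T,T+N^{2\beta}]$ contains a time $t$ with $N^{2\beta}D(c(t))\le\delta(T)^2$. For this $t$ we also have $\int_T^t\sqrt D\dd\tau\le N^\beta\delta(T)$, by the Cauchy--Schwarz inequality. Thus \eqref{eq:Ibound} and \eqref{eq:R} imply
\[
 \inf_{t\ge T}I(c(t))\le K\big(\delta(T)+R_N(T)\big).
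\]
Let $N\to\infty$, so that $R_N(T)\to0$, and then let $T\to\infty$.
\end{proof}

\begin{lemma}[Small monomer densities]\label{lem:mon}
Every $c\in\Xm$ satisfies
\[
 \rho\le(1+2\Lambda m)\,x+\Lambda I(c),\qquad \sigma\le(1+2\Lambda m)\,y+\Lambda I(c).
\]
\end{lemma}

\begin{proof}
For $n\ge2$ and $r\ge1$, (Q1) gives
\[
 rc\rs\le\Lambda n\frac{c\rs}{p\rs}\le\Lambda nxc\rms+\Lambda n\Big|xc\rms-\frac{c\rs}{p\rs}\Big| .
\]
Summing, we obtain $\rho-x\le2\Lambda mx+\Lambda I(c)$. The second inequality is symmetric.
\end{proof}

\subsection{Large Clusters}

\begin{lemma}[Entropy of the large clusters]\label{lem:large}
Let $c\in\Xm$ with $x,y>0$. For every integer $M\ge1$,
\begin{equation}\label{eq:large}
 \sum_{r+s>M}c\rs\ln\frac1{x^ry^sQ\rs}\le\frac{I(c)}{\min(x,y)}+MS_M+\Big(\frac2M+\eps_M\Big)m .
\end{equation}
\end{lemma}

\begin{proof}
For $n>M$, (Q2) and $\ln X\le X-1$ give
\[
 \ln\frac1{x^ry^sQ\rs}\le r\ln\frac1{xp\rs}+s\ln\frac1{yq\rs}+\eps_Mn\le\frac r{xp\rs}+\frac s{yq\rs}-n+\eps_Mn .
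\]
We multiply by $c\rs$ and sum, using
\[
 \frac{rc\rs}{xp\rs}\le rc\rms+\frac nx\Big|xc\rms-\frac{c\rs}{p\rs}\Big|,\qquad
 \frac{sc\rs}{yq\rs}\le sc\rsm+\frac ny\Big|yc\rsm-\frac{c\rs}{q\rs}\Big| .
\]
All series converge absolutely, and the left side of \eqref{eq:large} is at most
\[
 \frac{I(c)}{\min(x,y)}+\eps_Mm+\sum_{r+s>M}\big(rc\rms+sc\rsm-nc\rs\big).
\]
A cluster $(k,l)$ of size $n-1$ appears in $\sum_{r+s=n}(rc\rms+sc\rsm)$ with total weight $(k+1)+(l+1)=n+1$. Therefore the last sum telescopes:
\[
 \sum_{n>M}\big((n+1)S_{n-1}-nS_n\big)=MS_M+2\sum_{n\ge M}S_n\le MS_M+\frac{2m}M .\qedhere
\]
\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Proof Under Direct Assumptions on $Q\rs$}

\begin{theorem}[Long time behaviour]\label{thm:direct}
Assume \eqref{eq:DB}, \textup{(A1)}, \textup{(Q1)} and \textup{(Q2)}, and let $\rho,\sigma>0$. Exactly one pair $(z,w)$ is selected by $\rho,\sigma$. Every initial datum in $\Xm$ admits a dissipative solution, and every dissipative solution in $\Xm$ satisfies $H[c(t)|\czw]\to0$ as $t\to\infty$.
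\end{theorem}

\begin{proof}
Dissipative solutions exist by Proposition~\ref{prop:exist}. Let $c$ be one of them.

\emph{Step 1: a limit point.} By Lemma~\ref{lem:time} and a diagonal argument, there are times $t_k\to\infty$ such that $c^k:=c(t_k)$ converges componentwise to some $\cb$ and $I(c^k)\to0$. Fatou's lemma gives $\rho(\cb)\le\rho$, $\sigma(\cb)\le\sigma$ and $I(\cb)=0$. Put $z:=\cb_{1,0}$ and $w:=\cb_{0,1}$. Lemma~\ref{lem:mon} shows that $z,w>0$. The equation $I(\cb)=0$ says that $\cb\rs=zp\rs\cb\rms$ for $r\ge1$ and $\cb\rs=wq\rs\cb\rsm$ for $s\ge1$, whenever $n\ge2$. By induction $\cb=\czw$, and so $(z,w)\in\Ex$.

\emph{Step 2: the relative entropy vanishes.} Let
\[
 T_M^k:=\sum_{r+s>M}c^k\rs\ln\frac1{\cb\rs}.
\]
This differs from the left side of \eqref{eq:large} for $c^k$ by at most $\rho|\ln(c^k_{1,0}/z)|+\sigma|\ln(c^k_{0,1}/w)|$, which tends to $0$. Hence Lemma~\ref{lem:large} gives
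\begin{equation}\label{eq:T}
 \limsup_{k\to\infty}T^k_M\le\eta_M:=MS_M(\cb)+\Big(\frac2M+\eps_M\Big)m .
\end{equation}
As $\cb$ has finite mass, $\eta_M\to0$ for $M\to\infty$. If $n>M\ge m$, then $c^k\rs\le1$, and consequently
\[
 \cb\rs\Psi\Big(\frac{c^k\rs}{\cb\rs}\Big)=c^k\rs\ln c^k\rs-c^k\rs+\cb\rs+c^k\rs\ln\frac1{\cb\rs}\le\cb\rs+c^k\rs\ln\frac1{\cb\rs}.
\]
The finitely many terms of $H[c^k|\cb]$ with $n\le M$ tend to $0$. Therefore
\[
 \limsup_{k\to\infty}H[c^k|\cb]\le\sum_{r+s>M}\cb\rs+\eta_M ,
\]
and $M\to\infty$ yields $H[c^k|\cb]\to0$. Since $H[c(t)|\cb]$ is nonnegative and nonincreasing, it tends to $0$ as $t\to\infty$.

\emph{Step 3: identification of the limit.} Let $(u,v)\in\Ex$ with $u,v>0$. By \eqref{eq:H},
\[
 H[c^k|\cuv]-H[\cb|\cuv]=H[c^k|\cb]+\big(\rho-\rho(\cb)\big)\ln\frac zu+\big(\sigma-\sigma(\cb)\big)\ln\frac wv .
\]
The left side has nonnegative lower limit by Fatou's lemma, and $H[c^k|\cb]\to0$. This proves \eqref{eq:select}. If $(u,v)$ is also selected, we test the condition for each pair with the other pair and add, which gives
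\[
 \sum_\Omega\big(\czw\rs-\cuv\rs\big)\ln\frac{\czw\rs}{\cuv\rs}\le0 .
\]
All terms are nonnegative, so they vanish. The two terms with $n=1$ give $(u,v)=(z,w)$.
\end{proof}

\begin{remark}[The direct assumptions of \cite{S}]
Theorem 3.2 of \cite{S} is a variant of the convergence statement with hypotheses on $Q$ instead of $\Phi$. Although we do not need this, it is also contained in Theorem~\ref{thm:direct}. Its hypotheses include (A1), the upper bounds in (Q1), and the following.
\begin{enumerate}
\item[(i)] For large $n$, $p_{r,n-r}$ is nonincreasing and $q_{r,n-r}$ is nondecreasing in $r$.
\item[(ii)] The maxima $\mu_n(u,v):=\max_{r+s=n}u^rv^sQ\rs$ satisfy $\mu_n/\mu_{n-1}=\theta(u,v)(1+o(1))$, uniformly for $u,v\ge0$ with $\max(u,v)=1$.
\end{enumerate}
On the set in (ii), each $\mu_n$, and hence $\theta$, lies between two positive constants. So for large $n$ we have $p\rs\ge p_{n,0}\to\theta(1,0)>0$, and likewise for $q\rs$. This gives (Q1).

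Summing logarithms in (ii) yields $\ln\mu_n=n\ln(\mu_n/\mu_{n-1})+o(n)$. By homogeneity this holds uniformly for all $(u,v)\ne(0,0)$. Given $(r,s)$ with $n$ large, choose $u=1/p\rs$ and $v=1/q\rs$, with $u=0$ if $r=0$ and $v=0$ if $s=0$. Consider $u^kv^lQ_{k,l}$ along the path $(0,n),(0,n-1),(1,n-1),\dots,(n-1,0),(n,0)$. By (i) it is nondecreasing up to $(r,s)$ and nonincreasing afterwards, and it is unchanged on the steps adjacent to $(r,s)$. Hence $\mu_{n-1}=\mu_n=u^rv^sQ\rs$. It follows that $\ln(u^rv^sQ\rs)=o(n)$, which gives (Q2).
\end{remark}

\subsection{Reduction to $\Phi(\xi)$ and Composition of the Lost Mass}

All error terms below are uniform over $r+s=n$.

\begin{proposition}[Euler's relation]\label{prop:Phi}
Assumptions \textup{(A2)--(A4)} imply \textup{(Q1)}, \textup{(Q2)} and
\begin{equation}\label{eq:QPhi}
 \ln Q\rs=n\Phi(r/n)+o(n).
\end{equation}
\end{proposition}

\begin{proof}
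The two limits involving $\Phi'$ in (A2) are zero, because otherwise $\Phi$ would be unbounded. Thus $\ln\varphi$ is continuous on $(0,1]$ with $\ln\varphi(1)=\Phi(1)$, and $\ln\psi$ is continuous on $[0,1)$ with $\ln\psi(0)=\Phi(0)$. Assumption (A2) reads
\[
 p\rs=\varphi(r/n)f\rms,\qquad q\rs=\psi(r/n)g\rsm ,
\]
where $f$ and $g$ are positive and tend to $1$, hence are bounded above and away from $0$.

The numbers $\ln\varphi(\xi)$ and $\ln\psi(\xi)$ are the values at $1$ and $0$ of the tangent to $\Phi$ at $\xi$. So (A3) gives $\varphi\ge e^{\Phi(1)}$ and $\psi\ge e^{\Phi(0)}$. By (A4), $\xi\varphi(\xi)$ and $(1-\xi)\psi(\xi)$ are bounded. This proves (Q1).

Euler's relation $\xi\ln\varphi(\xi)+(1-\xi)\ln\psi(\xi)=\Phi(\xi)$ yields
\[
 r\ln p\rs+s\ln q\rs=n\Phi(r/n)+o(n).
\]
Hence (Q2) follows from \eqref{eq:QPhi}, which we now prove. Let $E\rs:=\ln Q\rs-n\Phi(r/n)$. The partial derivatives of $(r+s)\Phi(r/(r+s))$ in $r$ and $s$ are $\ln\varphi(r/n)$ and $\ln\psi(r/n)$. If $r\ge s$ and $n\ge4$, the mean value theorem gives
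\[
 E\rs-E\rms=\ln\varphi(r/n)-\ln\varphi(\xi)+\ln f\rms\qquad\text{for some }\xi\in\Big[\frac{r-1}{n-1},\frac rn\Big].
\]
This interval lies in $[1/3,1]$ and has length at most $1/n$. By uniform continuity of $\ln\varphi$ on $[1/3,1]$, the difference is $o(1)$. Symmetrically, $E\rs-E\rsm=o(1)$ if $s\ge r$. Therefore
\[
 \max_{r+s=n}|E\rs|\le\max_{r+s=n-1}|E\rs|+o(1),
\]
and \eqref{eq:QPhi} follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:Phi} and Theorem~\ref{thm:direct}, only the final alternative is left to prove. We keep $c^k$, $\cb=\czw$ and $T_M^k$ from the proof of Theorem~\ref{thm:direct} and write $G:=G_{z,w}$. By \eqref{eq:QPhi} there are numbers $\eps'_M\to0$ with
\[
 \big|\ln\cb\rs-nG(r/n)\big|\le\eps'_Mn\qquad\text{for }n>M .
\]
Since $\cb$ is bounded, letting $(r,s)$ tend to infinity along a ray shows that $G\le0$ at rational points. By continuity, $G\le0$ on $[0,1]$.

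Recall that $\rho(\cb)\le\rho$ and $\sigma(\cb)\le\sigma$. If $d:=m-\|\cb\|$ is zero, the first alternative holds. Otherwise let $\xi_*:=(\rho-\rho(\cb))/d$ and, for large $k$,
\[
 d_M^k:=\sum_{r+s>M}nc^k\rs,\qquad \xi_M^k:=\frac1{d_M^k}\sum_{r+s>M}rc^k\rs .
\]
Because $c^k\in\Xm$ converges componentwise to $\cb$, we have $d^k_M\to d$ and $\xi^k_M\to\xi_*$ as first $k\to\infty$ and then $M\to\infty$. Jensen's inequality for the concave function $G$ gives
\[
 d_M^k\,G(\xi_M^k)\ge\sum_{r+s>M}nc^k\rs\,G(r/n)\ge-T^k_M-\eps'_Mm .
\]
Passing to the two limits with the help of \eqref{eq:T}, we find $d\,G(\xi_*)\ge0$. Hence $G(\xi_*)=0$.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We prove Proposition~\ref{prop:exist} by truncation as in \cite{BCP,S0}, controlling the tails by a convex moment (compare \cite{L}). The constants $K$ depend on the coefficients and on a bound for the norm.

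\emph{The entropy.} For $c\rs\le1$, the inequality $\Psi(e^nc\rs)\ge0$ gives $|c\rs\ln c\rs|\le nc\rs+e^{-n}$. For $c\rs>1$ we have $|c\rs\ln c\rs|\le c\rs\ln\|c\|$. So on a bounded subset of $X^+$, the summands of $V$ are at most $K(nc\rs+e^{-n})$ in absolute value. Hence $V$ is bounded and norm continuous there.

\emph{Truncation.} For $L\ge2$, replace all fluxes with $r+s\ge L$ by zero. Start from $c^0\rs+e^{-n}/L$ for $n\le L$ and from zero for $n>L$. This is a finite polynomial system, and for any sequence $h$ its solution $c^L$ satisfies
\[
 \sum_{r+s\le L}h\rs\ddt c^L\rs=\sum_{r+s<L}\Big((h\rps-h\rs-h_{1,0})J\rs+(h\rsp-h\rs-h_{0,1})\dot J\rs\Big).
\]
The choices $h\rs=r$ and $h\rs=s$ show that both masses are conserved. Every negative term in the equation for $c^L\rs$ contains the factor $c^L\rs$. Thus the components with $n\le L$ stay positive and the solution is global. The choice $h\rs=\ln(c^L\rs/Q\rs)$ gives $\ddt V(c^L)=-D_L(c^L)$, where $D_L$ is the part of $D$ with $r+s<L$.

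\emph{Tails.} For $N\ge1$ take $h\rs=h(n):=\int_0^n\min(\tau/N,1)\dd\tau$. This function is convex with $h(0)=0$, and
\[
 \tfrac12n\min(n/N,1)\le h(n)\le n\min(n/N,1),\qquad 0\le h(n+1)-h(n)-h(1)\le\frac{4h(n)}n .
\]
Dropping the fragmentation terms, we get $\ddt\sum h(n)c^L\rs\le K\sum h(n)c^L\rs$, with $K$ independent of $L$ and $N$. Gr\"onwall's inequality yields
\[
 \sum_{r+s\ge N}nc^L\rs(t)\le2e^{Kt}\sum_\Omega n\min(n/N,1)\big(c^0\rs+e^{-n}\big).
\]
The right side does not depend on $L$ and tends to $0$ as $N\to\infty$, by dominated convergence.

\emph{The limit.} Since $\sum(|J\rs|+|\dot J\rs|)\le K$, the components of $c^L$ are Lipschitz in time, uniformly in $L$. By the Arzel\`a--Ascoli theorem and the tail bound, a subsequence converges in norm, locally uniformly in time, to some $c$ with $c(0)=c^0$ and $c(t)\in\Xm$. The fluxes are Lipschitz maps from bounded subsets of $X^+$ to $\ell^1$. The discarded fluxes have $\ell^1$ norm at most $K\sum_{r+s\ge L}nc^L\rs$, which tends to $0$ locally uniformly in time. Hence $c$ solves \eqref{eq:BD}. Finally, \eqref{eq:EI} follows from the continuity of $V$ and from Fatou's lemma, since the terms of $D$ are nonnegative and lower semicontinuous. \qed

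\end{document}
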